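\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of spectral equivalence for smooth group schemes over principal ideal local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
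\maketitle
\tableofcontents

\begin{abstract}
Let $\cG$ be a smooth linear group scheme of finite type over $\Z$ and let $k\geq 1$. Hadas proved that $\cG(\F[t]/(t^k))$ and $\cG(W_k(\F))$ have isomorphic complex group algebras whenever the finite field $\F$ has large enough characteristic. We give a short proof, based on Clifford theory, the orbit method for finite $p$-groups and the compactness theorem. It uses no theory of reductive groups or their characters, no Lang--Weil bounds and no motivic integration. It applies to any two local principal ideal rings of length $k$ with residue field $\F$.
\end{abstract}

\section{Introduction}
\subsection{Motivation and main result}

Let $q$ be a power of a prime $p$. The ring $\F_q[t]/(t^k)$ and the ring of truncated Witt vectors $W_k(\F_q)=\Z_q/p^k\Z_q$ are not isomorphic when $k>1$, yet linear groups over them tend to have the same character degrees. Onn \cite{Onn} conjectured that this always happens for $\GL_n$. For $k=2$ the conjecture is a theorem of Singla \cite{Singla}, which Stasinski and Vera-Gajardo \cite{SVG} extended to reductive groups in very good characteristic. Onn, Prasad and Singla \cite{OPS} treated groups of type $A_2$ for all $k$ and $p>3$. For general groups some primes must be excluded, as Hassain and Singla \cite{HS} showed with $\SL_2$ and $p=2$. Hadas \cite{Hadas} proved that, for a fixed smooth linear group scheme and a fixed $k$, it suffices to exclude finitely many. The purpose of this paper is to give a simpler proof of that theorem.

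\begin{defn}
The representation zeta function of a finite group $G$ is $\zeta_G(s):=\sum_{\chi\in\irr(G)}\chi(1)^{-s}$, where $\irr(G)$ is the set of irreducible complex characters. We write $G_1\sim G_2$ if $\zeta_{G_1}=\zeta_{G_2}$, or equivalently if $\C G_1\cong\C G_2$.
\end{defn}

\begin{thm}
\label{main}
Let $\cG$ be a smooth linear group scheme of finite type over $\Z$ and let $k\geq1$. There is an integer $M=M(\cG,k)$ with the following property. If $\F$ is a finite field of characteristic $p>M$, and $R_1,R_2$ are commutative local principal ideal rings of length $k$ with residue field $\F$, then $\cG(R_1)\sim\cG(R_2)$. In particular, for every prime $p>M$ and every power $q$ of $p$,
\[
\cG(\F_q[t]/(t^k))\sim\cG(\Z_q/p^k\Z_q).
\]
\end{thm}

The last assertion is the main theorem of \cite{Hadas}, and the proof given there is the only one we know of. It uses motivic integration to show that the two zeta functions agree at any fixed positive even integer once $p$ is large. To conclude from finitely many such values, it bounds the number of distinct character degrees of $\cG(\F_q[t]/(t^k))$ independently of $q$. This bound takes up most of that paper. It rests on complexity estimates for varieties, the Lang--Weil bounds, the classification of reductive groups over finite fields, and the Schur multipliers and character degrees of finite groups of Lie type. Jackson \cite{Jackson} later used the same method to obtain polynomiality results for the degrees.

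We compare the two groups directly, so we neither need nor reprove that bound.

\medskip
\noindent\textbf{Sketch of the proof.}
Let $\pi$ generate the maximal ideal of $R$, and let $K$ be the kernel of $\cG(R)\to\cG(\F)$. By the orbit method, each $a\in\g^*(R)$ gives an irreducible character $\theta_a$ of $K$. The degrees of the characters of $\cG(R)$ above $\theta_a$ are determined by $\theta_a(1)$, by the stabilizer $S\leq\cG(\F)$ of $\theta_a$, and by a class in $H^2(S,\C^\times)$. The main observation is that both $S$ and this class are determined by the residues of the solutions $(g,z)$ of the equation
\[
g\cdot a=a+\pi^{k-1}z .
\]
We never compute $S$ or the class, and we do not need the class to vanish. It remains to find a bijection $\g^*(R_1)\to\g^*(R_2)$ that preserves this set of residues and the degree $\theta_a(1)$. We build one digit by digit, using compactness and the fact that $R_1\cong R_2$ in residue characteristic zero.

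\medskip
Several ingredients come from earlier work. Jaikin-Zapirain \cite{JZ} combined the orbit method on a normal subgroup, Clifford classes restricted to Sylow subgroups, and definability in his study of compact $p$-adic analytic groups; see also Stasinski and Zordan \cite{SZ}. The proofs for $k=2$ in \cite{Singla,SVG} also apply Clifford theory to $K$, and \cite{SVG} passes to a Sylow subgroup to show that the class vanishes. The set of residues above refines the ``shadow'' of Avni, Klopsch, Onn and Voll \cite{AKOV}, which records the image of a stabilizer over the residue field. Passing through residue characteristic zero is the idea of Ax and Kochen \cite{AK}, which we combine with an Ehrenfeucht--Fra\"iss\'e style argument. The equalities of point counts that result are known from motivic integration \cite{CL}. What is new, as far as we know, is the comparison of Clifford classes in Subsection \ref{subsec: proof} and its combination with this bijection.

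\subsection{Preliminaries, notations, and terminology}
The following conventions hold throughout.
\begin{itemize}
\item Chain rings: We fix $k\geq1$. A \emph{chain ring} with residue field $\F$ is a commutative ring $R$, together with an element $\pi$ such that $\pi^k=0\neq\pi^{k-1}$, and a surjective homomorphism $R\to\F$, $r\mapsto\bar r$, with kernel $\pi R$. These are the local principal ideal rings of length $k$, with a chosen generator of the maximal ideal. The ideals of $R$ are the $\pi^jR$, and $\pi^jr\mapsto\bar r$ identifies $\pi^jR/\pi^{j+1}R$ with $\F$ for $j<k$. A $d\times d$ matrix over $R$ can be brought by invertible row and column operations to its Smith form $\diag(\pi^{l_1},\dots,\pi^{l_d})$, with $0\leq l_1\leq\dots\leq l_d\leq k$. We call $(l_1,\dots,l_d)$ its \emph{type}.

\item The group scheme: We fix a smooth closed subgroup scheme $\cG$ of $\GL_n$ over $\Z$. For a commutative ring $A$, put
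\[
\g(A):=\{X\in M_n(A)\mid 1+\varepsilon X\in\cG(A[\varepsilon]/(\varepsilon^2))\}.
\]
By smoothness, $\cG(R)\to\cG(\F)$ is onto for every chain ring, $\g(\Z)$ is a direct summand of $M_n(\Z)$, and $\g(A)=\g(\Z)\otimes A$. We fix a basis $e_1,\dots,e_d$ of $\g(\Z)$, which identifies $\g^*(A):=\Hom_A(\g(A),A)$ with $A^d$. The group $\cG(A)$ acts on it by $(g\cdot a)(X)=a(g^{-1}Xg)$.

\item Exponential and logarithm: We put $m:=nk+1$, and let $\exp X$ and $\log(1+X)$ be the usual series with the terms of degree at least $m$ omitted. In any ring in which $m!$ is invertible, they are inverse bijections between $\{X\mid X^m=0\}$ and $\{1+X\mid X^m=0\}$. They commute with conjugation and with reduction.

\item Characters: Let $K$ be a normal subgroup of a finite group $G$ and let $\theta\in\irr(K)$. Then $\theta^*$ is its complex conjugate, $T(\theta)$ is its stabilizer in $G$, and $\irr(G|\theta)$ is the set of $\chi\in\irr(G)$ whose restriction to $K$ contains $\theta$. We put $\zeta_{G|\theta}(s):=\sum_{\chi\in\irr(G|\theta)}\chi(1)^{-s}$.
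\end{itemize}

\subsection{Structure of the paper}
Section \ref{sec: model} constructs bijections $R_1^d\to R_2^d$ that respect a given first-order condition. Section \ref{sec: rep} recalls Clifford theory and the orbit method and draws the consequences we need. In Section \ref{sec: groups} we write $\zeta_{\cG(R)}$ as a sum over $\g^*(R)$ and give a first-order condition under which two summands are equal. Theorem \ref{main} follows in Section \ref{sec: main}.

\section{Model theory}
\label{sec: model}
A \emph{pair} $(R_1,R_2)$ consists of two chain rings with the same residue field $\F$, which may be infinite. We regard it as a structure with three sorts $R_1,R_2,\F$. The language has the ring operations on each sort, the constants $\pi_1,\pi_2$, and the two reduction maps. Being a pair is a first-order property.

Let $E(x,y)$ be a formula in this language, where $x$ ranges over $R_1^d$ and $y$ over $R_2^d$. We call $E$ \emph{reflexive} if, in every pair of the form $(R,R)$, we have $E(x,x)$ for all $x\in R^d$.

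\begin{prop}
\label{bijection}
For every reflexive formula $E$ there is an integer $M$ with the following property. In every pair whose residue field is finite of characteristic greater than $M$, there is a bijection $\beta:R_1^d\to R_2^d$ such that $E(x,\beta(x))$ holds for all $x$.
\end{prop}

\begin{proof}
Let $u_j$ range over $R_1^d$ and $v_j$ over $R_2^d$, and consider the sentence
\begin{equation}
\label{game}
\forall u_0\,\exists v_0\cdots\forall u_{k-1}\,\exists v_{k-1}:\quad
\bigwedge_{j<k}\bar u_j=\bar v_j\ \wedge\ E\Big(\sum_{j<k}\pi_1^ju_j,\sum_{j<k}\pi_2^jv_j\Big).
\end{equation}
Suppose first that $\F$ has characteristic zero. Then $R_i$ is a complete local ring containing $\Q$, so by Cohen's theorem \cite[Theorem 28.3]{Matsumura} it has a subfield that maps isomorphically onto $\F$. Hence $t\mapsto\pi_i$ gives an isomorphism $\F[t]/(t^k)\to R_i$ compatible with reduction. The pair is therefore isomorphic to $(R_1,R_1)$, in which \eqref{game} holds with $v_j=u_j$. By the compactness theorem, there is an $M$ such that \eqref{game} holds in every pair of residue characteristic greater than $M$.

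Take such a pair with $\F$ finite, and choose functions $v_j=v_j(u_0,\dots,u_j)$ that witness \eqref{game}. Fix a set $\Sigma\subseteq R_1^d$ of representatives for $\F^d$. Every $x\in R_1^d$ is uniquely of the form $\sum_{j<k}\pi_1^ju_j$ with digits $u_j\in\Sigma$. Put
\[
\beta(x):=\sum_{j<k}\pi_2^j\,v_j(u_0,\dots,u_j).
\]
Then $E(x,\beta(x))$ holds. Suppose that the digits of $x$ and $x'$ first differ in position $j$. Then $v_l=v'_l$ for $l<j$, while $\bar v_j=\bar u_j\neq\bar u'_j=\bar v'_j$, so $\beta(x)\not\equiv\beta(x')$ modulo $\pi_2^{j+1}$. Thus $\beta$ is injective. It is bijective because both sets have $|\F|^{kd}$ elements.
\end{proof}

\section{Representation theory}
\label{sec: rep}
This section concerns abstract finite groups, and its arguments are of a standard kind.

\subsection{Clifford theory}

\begin{thm}[Clifford; see {\cite[Chapters 6 and 11]{Isaacs}}, {\cite[\S11]{CR}}]
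\label{clifford}
Let $K$ be a normal subgroup of a finite group $G$. Let $\theta\in\irr(K)$ be the character of $\rho:K\to\GL(V)$, and put $S:=T(\theta)/K$.
\begin{enumerate}
\item For $\chi\in\irr(G|\theta)$, the irreducible constituents of the restriction of $\chi$ to $K$ are the $[G:T(\theta)]$ conjugates of $\theta$.
\item There are a map $\tilde\rho:T(\theta)\to\GL(V)$ extending $\rho$ and a $2$-cocycle $\alpha$ on $S$ such that $\tilde\rho(g)\tilde\rho(h)=\alpha(gK,hK)\tilde\rho(gh)$. The class $[\alpha]\in H^2(S,\C^\times)$ does not depend on the choices. It is trivial if and only if $\theta$ extends to a character of $T(\theta)$.
\item Tensoring with $\tilde\rho$ and inducing to $G$ is a bijection from the isomorphism classes of simple modules over the twisted group algebra $\C^{\alpha^{-1}}S$ onto $\irr(G|\theta)$.
\end{enumerate}
\end{thm}

Part (3) shows that $\zeta_{G|\theta}$ is determined by $S$, $[\alpha]$ and the integer $[G:T(\theta)]\,\theta(1)$. This lets us compare two groups with a common quotient.

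\begin{lemma}
\label{compare}
For $i=1,2$, let $G_i\to Q$, $g\mapsto\bar g$, be a surjection of finite groups whose kernel $K_i$ is a $p$-group, and let $\theta_i\in\irr(K_i)$. Assume that $\theta_1(1)=\theta_2(1)$, and that $T(\theta_1)$ and $T(\theta_2)$ have the same image $S$ in $Q$. Let $P$ be a Sylow $p$-subgroup of $S$ and put
\[
H:=\{(g_1,g_2)\in G_1\times G_2\mid\bar g_1=\bar g_2\in P\}.
\]
If the character $\theta_1\otimes\theta_2^*$ of $K_1\times K_2$ extends to $H$, then $\zeta_{G_1|\theta_1}=\zeta_{G_2|\theta_2}$.
\end{lemma}

\begin{proof}
Choose $\tilde\rho_i$ and $\alpha_i$ as in Theorem \ref{clifford}. Since $[G_i:T(\theta_i)]=[Q:S]$, it suffices to show that $[\alpha_1]=[\alpha_2]$. The function $g\mapsto(\det\tilde\rho_i(g))^{|K_i|}$ factors through $S$, and its coboundary is $\alpha_i^{\theta_i(1)|K_i|}$. So both classes have $p$-power order. The map
\[
(g_1,g_2)\mapsto\tilde\rho_1(g_1)\otimes{}^t\tilde\rho_2(g_2)^{-1}
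\]
on $H$ extends a representation with character $\theta_1\otimes\theta_2^*$. Its cocycle is the restriction of $\alpha_1/\alpha_2$ to $P=H/(K_1\times K_2)$. By the hypothesis and Theorem \ref{clifford}(2), this restriction has trivial class. Restriction to a Sylow $p$-subgroup is injective on classes of $p$-power order \cite[III.10]{Brown}, so $[\alpha_1]=[\alpha_2]$.
\end{proof}

\subsection{The orbit method}
\label{subsec: orbit}
Let $p>m$ be a prime; in particular $p$ is odd. Let $J$ be a non-unital subring of a finite ring of $p$-power order, with $J^m=0$, and let $H$ be a subgroup of $1+J$. Then $H$ is a $p$-group of nilpotency class less than $p$. By the Lazard correspondence \cite[Chapter 10]{Khukhro}, $\h:=\log H$ is a Lie subring of $J$, the product in $H$ is given by the Baker--Campbell--Hausdorff formula, and $\log$ takes normal subgroups of $H$ to ideals of $\h$. The group $H$ acts on $\widehat\h:=\Hom(\h,\C^\times)$ by $(h\cdot\mu)(X)=\mu(h^{-1}Xh)$. We write $H_\mu$ for the stabilizer of $\mu$.

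\begin{thm}[Kirillov's formula, {\cite[Theorem 2.6]{BS}}]
\label{kirillov}
For $\mu\in\widehat\h$ and $h\in H$, put
\[
\chi_\mu(h):=|H\cdot\mu|^{-1/2}\sum_{\nu\in H\cdot\mu}\nu(\log h).
\]
Then $\mu\mapsto\chi_\mu$ induces a bijection from the set of $H$-orbits in $\widehat\h$ onto $\irr(H)$. In particular, $\chi_\mu(1)^2=|H\cdot\mu|$.
\end{thm}

For $X\in\h$ we have $\Ad(\exp X)-1=\ad X\circ u$ on $\h$, where the operator $u=1+\frac12\ad X+\cdots$ is unipotent and hence invertible. So the image of $\Ad(\exp X)-1$ is $[X,\h]$, and therefore
\begin{equation}
\label{radical}
\log H_\mu=\h_\mu:=\{X\in\h\mid\mu([X,\h])=1\}.
\end{equation}

\begin{lemma}
\label{extend}
Let $N$ be a normal subgroup of $H$, let $\mu\in\widehat\h$, and let $\lambda$ be the restriction of $\mu$ to $\n:=\log N$. If $H=NH_\mu$, then $\chi_\mu$ is an extension of $\chi_\lambda\in\irr(N)$.
\end{lemma}

\begin{proof}
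Since $\n$ is an ideal, the Baker--Campbell--Hausdorff formula gives $\log(xh)\in\n+\log h$ for $x\in N$ and $h\in H$. Hence $\h=\n+\h_\mu$. If $X\in\n_\lambda$, then $\mu$ is trivial on both $[X,\n]$ and $[X,\h_\mu]$, so $X\in\h_\mu$. By \eqref{radical}, $N_\lambda=N\cap H_\mu$. Thus restriction to $\n$ is a bijection from $H\cdot\mu=N\cdot\mu$ onto $N\cdot\lambda$, and the formulas for $\chi_\mu$ and $\chi_\lambda$ agree on $N$.
\end{proof}

\section{Group schemes}
\label{sec: groups}
We begin with the two invariants that the bijection of Section \ref{sec: model} will be asked to preserve.

\begin{defn}
\label{match}
Let $R$ be a chain ring with residue field $\F$ and let $a\in\g^*(R)$. Define a subset $D(a)$ of $\cG(\F)\times\g^*(\F)$ and a matrix $B(a)\in M_d(R)$ by
\begin{align*}
D(a)&:=\{(\bar g,\bar z)\mid g\in\cG(R),\ z\in\g^*(R),\ g\cdot a=a+\pi^{k-1}z\},\\
B(a)&:=\big(\pi^2a([e_i,e_j])\big)_{i,j}.
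\end{align*}
In a pair $(R_1,R_2)$, we say that $a_1\in\g^*(R_1)$ and $a_2\in\g^*(R_2)$ \emph{match} if $D(a_1)=D(a_2)$ and the matrices $B(a_1)$ and $B(a_2)$ have the same type.
\end{defn}

The goal of this section is the following statement.

\begin{thm}
\label{summands}
There is an integer $M=M(\cG,k)$ such that the following holds for every finite field $\F$ of characteristic $p>M$. To each chain ring $R$ with residue field $\F$ and each $a\in\g^*(R)$ one can attach a function $\zeta_a(s)$ so that:
\begin{enumerate}
\item $\zeta_{\cG(R)}=\sum_{a\in\g^*(R)}\zeta_a$.
\item If $a_1\in\g^*(R_1)$ and $a_2\in\g^*(R_2)$ match, then $\zeta_{a_1}=\zeta_{a_2}$.
\end{enumerate}
\end{thm}

\subsection{Two lemmas}
The first lemma is a well-known fact in characteristic zero, carried over to large primes.

\begin{lemma}
\label{exp}
There is an integer $M\geq m$ with the following property. If $A$ is a commutative ring in which $M!$ is invertible, and $X\in M_n(A)$ satisfies $X^m=0$, then
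\[
X\in\g(A)\iff\exp X\in\cG(A).
\]
\end{lemma}

\begin{proof}
The conclusion is a first-order statement about rings in which $m!$ is invertible. By compactness it suffices to prove it when $A$ is a $\Q$-algebra. Let $I$ be the ideal of $\cG_A$ in the coordinate ring of $(\GL_n)_A$. For $f\in I$, consider the polynomial $F_f(T):=f(\exp TX)\in A[T]$.

If $\exp X\in\cG(A)$, then $\exp(jX)=(\exp X)^j\in\cG(A)$ for all $j\in\Z$. So each $F_f$ vanishes at all integers, and hence is zero. Reducing modulo $T^2$ gives $X\in\g(A)$.

Conversely, let $X\in\g(A)$, and define a derivation $\partial$ of the coordinate ring by $f(g(1+\varepsilon X))=f(g)+\varepsilon(\partial f)(g)$. Since $\cG$ is closed under multiplication, $\partial I\subseteq I$. For $f\in I$, the $j$-th derivative of $F_f$ at $0$ is $(\partial^jf)(1)=0$. So $F_f=0$, and setting $T=1$ gives $\exp X\in\cG(A)$.
\end{proof}

For the rest of the section, $M$ is the integer of Lemma \ref{exp}, and $\F$ is a field with $q$ elements and characteristic $p>M$. Fix a nontrivial additive character $\psi$ of $\F$. For each chain ring $R$ with residue field $\F$, choose an additive character $\psi_R$ of $R$ such that
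\begin{equation}
\label{psi}
\psi_R(\pi^{k-1}r)=\psi(\bar r)\qquad(r\in R).
\end{equation}
This is possible because characters of the subgroup $\pi^{k-1}R$ extend to $R$. Every nonzero ideal contains $\pi^{k-1}R$, so $\psi_R$ is nontrivial on every nonzero ideal.

Put $G:=\cG(R)$ and let $K$ be the kernel of $G\to\cG(\F)$. Subsection \ref{subsec: orbit} applies to $K$, with $J=\pi M_n(R)$. By Lemma \ref{exp},
\[
\kk:=\log K=\g(R)\cap\pi M_n(R)=\pi\g(R).
\]
For $a\in\g^*(R)$, let $\lambda_a$ be the restriction of $\psi_R\circ a$ to $\kk$, and let $\theta_a:=\chi_{\lambda_a}\in\irr(K)$.

\begin{lemma}
\label{theta}
With this notation:
\begin{enumerate}
\item Each $\theta\in\irr(K)$ equals $\theta_a$ for exactly $q^d\theta(1)^2$ elements $a\in\g^*(R)$.
\item The image of $T(\theta_a)$ in $\cG(\F)$ is the projection of $D(a)$ to $\cG(\F)$.
\item If $B(a)$ has type $(l_1,\dots,l_d)$, then $\theta_a(1)^2=q^{\sum_j(k-l_j)}$.
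\end{enumerate}
\end{lemma}

\begin{proof}
The map $a\mapsto\lambda_a$ is a $G$-equivariant homomorphism. Since $a(\kk)$ is an ideal of $R$, we have $\lambda_a=1$ if and only if $\pi a=0$. So the kernel is $\pi^{k-1}\g^*(R)$, which has $q^d$ elements. As $|\kk|=q^{(k-1)d}$, the map is onto $\widehat\kk$. Now (1) follows from Theorem \ref{kirillov}.

By the same theorem, $g\in G$ fixes $\theta_a$ if and only if $g\cdot\lambda_a\in K\cdot\lambda_a$. So $T(\theta_a)$ has the same image in $\cG(\F)$ as the stabilizer of $\lambda_a$ in $G$. That stabilizer is $\{g\mid g\cdot a-a\in\pi^{k-1}\g^*(R)\}$, which gives (2).

For $X\in\g(R)$, the set $a([\pi X,\kk])$ is an ideal. So $\pi X\in\kk_{\lambda_a}$ if and only if $\pi^2a([X,\g(R)])=0$, that is, if and only if $X\in\ker B(a)$. By \eqref{radical},
\[
\theta_a(1)^2=[K:K_{\lambda_a}]=[\kk:\kk_{\lambda_a}]=[\g(R):\ker B(a)]=q^{\sum_j(k-l_j)}.\qedhere
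\]
\end{proof}

\subsection{Proof of Theorem \ref{summands}}
\label{subsec: proof}
\begin{proof}
Define
\[
\zeta_a:=\frac{\zeta_{G|\theta_a}}{q^d\,\theta_a(1)^2\,[G:T(\theta_a)]}.
\]
By Lemma \ref{theta}(1) and Theorem \ref{clifford}(1),
\[
\sum_{a\in\g^*(R)}\zeta_a=\sum_{\theta\in\irr(K)}\frac{\zeta_{G|\theta}}{[G:T(\theta)]}=\zeta_G,
\]
which is the first assertion.

Now let $a_1$ and $a_2$ match, and write $G_i,K_i,\theta_i$ for the objects attached to $(R_i,a_i)$. By Lemma \ref{theta}, $\theta_1(1)=\theta_2(1)$, and the groups $T(\theta_i)$ have the same image $S$ in $\cG(\F)$. So $\zeta_{a_1}$ and $\zeta_{a_2}$ have the same denominator. Let $P$ be a Sylow $p$-subgroup of $S$, and put
\[
N:=K_1\times K_2,\qquad H:=\{(g_1,g_2)\in G_1\times G_2\mid\bar g_1=\bar g_2\in P\}.
\]
By Lemma \ref{compare}, it remains to extend $\theta_1\otimes\theta_2^*$ from $N$ to $H$.

We first check that the orbit method applies to $H$. As a $p$-subgroup of $\GL_n(\F)$, the group $P$ lies in $1+U$, where $U$ is a conjugate of the algebra of strictly upper triangular matrices. The preimage $J_i$ of $U$ in $M_n(R_i)$ satisfies $J_i^n\subseteq\pi_iM_n(R_i)$, so $J_i^m=0$. Thus $H\leq1+J$ for $J:=J_1\times J_2$, and $J^m=0$. By Lemma \ref{exp}, and because $\log$ commutes with reduction, every $X=(X_1,X_2)\in\h=\log H$ satisfies
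\[
X_1\in\g(R_1),\qquad X_2\in\g(R_2),\qquad\bar X_1=\bar X_2.
\]
We may therefore define $\mu\in\widehat\h$ by
\[
\mu(X):=\frac{\psi_{R_1}(a_1(X_1))}{\psi_{R_2}(a_2(X_2))}.
\]
Its restriction to $\log N=\kk_1\times\kk_2$ is $\lambda:=\lambda_{a_1}\otimes\lambda_{a_2}^{-1}$, and $\chi_\lambda=\theta_1\otimes\theta_2^*$ by Kirillov's formula.

Let $\sigma\in P$. By Lemma \ref{theta}(2), there is $\xi\in\g^*(\F)$ with $(\sigma,\xi)\in D(a_1)=D(a_2)$. So for $i=1,2$ there are $g_i\in G_i$ and $z_i\in\g^*(R_i)$ with
\[
\bar g_i=\sigma,\qquad\bar z_i=\xi,\qquad g_i\cdot a_i=a_i+\pi_i^{k-1}z_i.
\]
Then $h:=(g_1,g_2)$ lies in $H$. By \eqref{psi}, for every $X\in\h$,
\[
\frac{(h\cdot\mu)(X)}{\mu(X)}
=\frac{\psi_{R_1}(\pi_1^{k-1}z_1(X_1))}{\psi_{R_2}(\pi_2^{k-1}z_2(X_2))}
=\frac{\psi(\xi(\bar X_1))}{\psi(\xi(\bar X_2))}=1.
\]
Hence $H_\mu$ maps onto $P=H/N$, that is, $H=NH_\mu$. By Lemma \ref{extend}, $\chi_\mu$ is the required extension.
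\end{proof}

\section{Main theorem}
\label{sec: main}
\begin{proof}[Proof of Theorem \ref{main}]
We claim that ``$a_1$ and $a_2$ match'' is expressed by a first-order formula $E(a_1,a_2)$ that depends only on $\cG$ and $k$. The group $\cG$ is cut out in $\GL_n$ by finitely many integer polynomials, and the coordinates of $g\cdot a$ are integer polynomials in those of $g$, $g^{-1}$ and $a$. So $D(a_1)=D(a_2)$ is a first-order condition. There are finitely many types, and $B(a_i)$ has type $(l_1,\dots,l_d)$ if and only if there are invertible matrices $V,W$ with $VB(a_i)W=\diag(\pi_i^{l_1},\dots,\pi_i^{l_d})$. So equality of types is first-order as well, which proves the claim. The formula $E$ is reflexive, since every $a$ matches itself.

Let $M$ be the larger of the integers given by Proposition \ref{bijection} for $E$ and by Theorem \ref{summands}. Let $\F,R_1,R_2$ be as in Theorem \ref{main}, and make $(R_1,R_2)$ into a pair by choosing generators of the maximal ideals. By Proposition \ref{bijection}, there is a bijection $\beta:\g^*(R_1)\to\g^*(R_2)$ such that $a$ and $\beta(a)$ match for every $a$. By Theorem \ref{summands},
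\[
\zeta_{\cG(R_1)}=\sum_{a\in\g^*(R_1)}\zeta_a=\sum_{a\in\g^*(R_1)}\zeta_{\beta(a)}=\zeta_{\cG(R_2)}.\qedhere
\]
\end{proof}

\end{document}
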